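# A short proof of the complexity theorem for regression-based control variates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny, Häfner, Nagapetyan and Urusov showed that control variates learned by piecewise polynomial regression reduce the cost of Monte Carlo for a discretised diffusion to $\varepsilon^{-7/4-\delta}$, given enough smoothness and moments. We give a short, self-contained proof for the same estimator, under the same hypotheses, with the same exponents and a sharper error bound. One identity for an orthogonal projection replaces the empirical process theory. A chain of substitutions replaces the Lagrange multiplier analysis. A separate section proves the companion theorem for the recursive algorithm, including an error propagation step that the original argument omits.

## 1. The theorem

We want to compute $I=\mathbb E f(\mathsf X_T)$, where $\mathsf X$ is a diffusion in $\mathbb R^d$. Put $\Delta=T/J$ and consider a weak scheme
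$$X_0=x_0,\qquad X_j=\Phi(X_{j-1},Z_j)\quad(1\le j\le J).$$
Here $\Phi$ depends on $\Delta$, and the $Z_j$ are independent copies of a fixed variable $Z$ with finitely many values. Let $\phi_0=1,\phi_1,\dots,\phi_\kappa$ be an orthonormal basis for the law of $Z$.

In [1], $Z$ has independent coordinates of two kinds. The coordinates $\xi^i$ take the values $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$, and the coordinates $V^{il}$ are fair signs. The basis is the tensor product of the orthonormal bases $\{1,\xi^i,((\xi^i)^2-1)/\sqrt2\}$ and $\{1,V^{il}\}$.

Define $q_J=f$ and, for $1\le j\le J$ and $1\le k\le\kappa$,
$$q_{j-1}(x)=\mathbb E\,q_j(\Phi(x,Z)),\qquad a_{jk}(x)=\mathbb E\big[q_j(\Phi(x,Z))\phi_k(Z)\big].\tag{1}$$
By independence, $q_j(X_j)=\mathbb E[f(X_J)\mid Z_1,\dots,Z_j]$. Hence $a_{jk}$ is a regression function:
$$a_{jk}(X_{j-1})=\mathbb E[f(X_J)\phi_k(Z_j)\mid X_{j-1}].$$

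**Hypotheses.** These are the hypotheses of [1]. Fix an integer $p\ge0$, a number $\nu>0$ and $r\in[1,\infty]$. All constants are independent of $J,j,k$.

- **(A0)** The scheme has weak order two: $|\mathbb Ef(X_J)-I|\le cJ^{-2}$.
- **(A1)** $\operatorname{Var}(f(X_J)\phi_k(Z_j)\mid X_{j-1})\le\Sigma^2$.
- **(A2)** $|a_{jk}(X_{j-1})|\le A\sqrt\Delta$.
- **(A3)** On the support of $X_{j-1}$, $a_{jk}$ agrees with a function on $\mathbb R^d$ whose partial derivatives of order $p$ are $C$-Lipschitz in the $\ell^r$ norm.
- **(A4)** $\mathbb P(|X_{j-1}|_\infty>R)\le BR^{-\nu}$ for all $R>0$.

The diffusion enters only through (A0). This is the classical property of the order-two weak Taylor scheme, which [1] takes from [7]. It holds when the coefficients are Lipschitz, the coefficients and $f$ are $C^6$ with derivatives of polynomial growth, and sufficiently high moments of the scheme are uniformly bounded.

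**The algorithm (RCV in [1]).** Divide $[-R,R]^d$ into $Q^d$ equal cubes. Let $\Psi$ be the space of functions that are polynomials of degree at most $p$ on each cube and vanish outside $[-R,R]^d$. Its dimension is $K=\binom{p+d}{d}Q^d$. Write $[t]_L$ for the point of $[-L,L]$ nearest to $t$.

On $N$ independent training paths, fit $f(X_J)\phi_k(Z_j)$ against $X_{j-1}$ by least squares in $\Psi$. Call the fit $\hat a_{jk}$, and put $\tilde a_{jk}=[\hat a_{jk}]_{A\sqrt\Delta}$. The estimator $\mathcal E$ is the average, over $N_0$ further independent testing paths, of
$$f(X_J)-\sum_{j,k}\tilde a_{jk}(X_{j-1})\phi_k(Z_j).\tag{2}$$
As in [1], the cost is measured by $\mathcal C=JQ^d\max(N,N_0)$.

Constants hidden in $\lesssim$ and $\asymp$ do not depend on $\varepsilon,J,Q,R,N,N_0$. Put
$$s=2(p+1),\qquad \gamma=\frac ds+\frac d\nu,\qquad D=2d\nu+2s(2\nu+d),$$
and, for $\theta\in\{0,1\}$,
$$F_\theta=\frac1{J^4}+\frac{JQ^d}{NN_0}+\frac J{N_0}\Big(\frac RQ\Big)^s+\frac{J^\theta}{N_0R^\nu}.$$
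The condition $\gamma<1$ is equivalent to the two conditions $p>\frac{d-2}2$ and $\nu>\frac{2d(p+1)}{2(p+1)-d}$ of [1].

**Theorem 1.**

**(a)** *Without any hypotheses,*
$$f(X_J)=\mathbb Ef(X_J)+\sum_{j,k}a_{jk}(X_{j-1})\phi_k(Z_j).$$

**(b)** *Under (A1)–(A4), on a testing path,*
$$\mathbb E(\tilde a_{jk}-a_{jk})^2(X_{j-1})\le(\Sigma^2+8A^2\Delta)\frac K{N+1}+\Big(\frac{Cd^{\,p+1/r}}{(p+1)!}\Big)^2\Big(\frac RQ\Big)^s+A^2\Delta BR^{-\nu}.$$

**(c)** *Under (A0)–(A4), $\mathbb E(\mathcal E-I)^2\lesssim F_0$.*

**(d)** *If $\gamma<1$, the least order of the cost subject to $F_0\lesssim\varepsilon^2$ is*
$$\mathcal C\asymp\varepsilon^{-(11d\nu+s(7\nu+8d))/D}.$$
*It is attained at*
$$J\asymp\varepsilon^{-1/2},\quad Q\asymp\varepsilon^{-(5\nu+3s)/D},\quad R\asymp\varepsilon^{-(3s-d)/D},\quad N\asymp N_0\asymp\varepsilon^{-(5d\nu+s(5\nu+4d))/D}.$$
*If $\gamma\ge1$, the same constraint forces $\mathcal C\gtrsim\varepsilon^{-5/2}$.*

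This contains the main complexity theorem of [1] (Theorem 6.1 with its footnote) and the results on which it rests (Theorems 3.5 and 5.2). The cost exponent tends to $7/4$ as $p,\nu\to\infty$. So if the hypotheses hold for arbitrarily large $p$ and $\nu$, precision $\varepsilon$ costs $O(\varepsilon^{-2+\delta})$ for every $\delta<1/4$.

## 2. Earlier proofs and what is new

**The original proof.** In [1], part (a) is proved by expanding in a basis of the whole path space and regrouping the terms. Part (b) is deduced from Theorem 11.3 of Györfi, Kohler, Krzyżak and Walk [6], which rests on symmetrisation, covering numbers and Vapnik–Chervonenkis theory. That theorem puts a factor $\log N$ on $\Sigma^2$, so [1] also appeals to its proof to remove the factor there. Part (d) uses two Lagrangians with five multipliers each, subcases, and a further argument for the excluded range. The follow-up [2] uses the same form of regression bound and again refers to Lagrange multipliers.

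**Later tools.** Belomestny, Moulines and Samsonov [3] give the representation (a) for general orthonormal bases. The simplest substitute for [6] known to me is Theorem 1 of Mourtada, Vaškevičius and Zhivotovskiy [8], which builds on the leave-one-out argument of Forster and Warmuth [5]. It bounds the expected excess risk by $8m^2K/N$ for the pseudo-inverse least squares solution clipped at level $m$, where $m^2$ bounds the conditional second moment of the response.

That result does not apply as stated. Here the clipping level $A\sqrt\Delta$ tends to zero, while the responses stay of order one. Its method can be adapted, and Lemma 2 below owes to [5, 8] the idea of paying for clipping with the average leverage.

**What is new.**

1. Lemma 2 has a direct proof from one identity for the estimation error. It uses no Gram matrix, pseudo-inverse or comparison of prediction risks, and clipping is handled by a pointwise inequality. Singular designs and arbitrary least squares solutions need no separate treatment. The identity comes from feeding the fit its own prediction, a device Craven and Wahba [4] used for cross-validation.
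2. The resulting bound (b) improves Theorem 5.2 of [1]. The logarithm and the unspecified constant disappear, and the last two terms are smaller by a factor of 8.
3. One chain of substitutions gives the optimal parameters, their optimality and the excluded range in (d).
4. Section 4 gives a complete proof for the recursive algorithm.

The martingale expansion and the Taylor estimate are standard, and are included to make the proof complete. Section 3 invokes no result from the references.

## 3. Proof of Theorem 1

### The regression lemma

**Lemma 2.** *Let $(U_i,Y_i)$, $0\le i\le N$, be i.i.d., with $a(U_0)=\mathbb E[Y_0\mid U_0]$. Suppose $|a(U_0)|\le L$ and $\operatorname{Var}(Y_0\mid U_0)\le\Sigma^2$. Let $\Psi$ be a $K$-dimensional linear space of measurable functions, and let $\hat a\in\Psi$ be any measurably chosen minimiser of $\sum_{i=1}^N(Y_i-g(U_i))^2$. Then*
$$\mathbb E([\hat a]_L-a)^2(U_0)\le\inf_{g\in\Psi}\mathbb E(g-a)^2(U_0)+(\Sigma^2+8L^2)\frac K{N+1}.$$

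*Proof.* Let $P$ be the orthogonal projection of $\mathbb R^{N+1}$ onto $\{(g(U_i))_{i=0}^N:g\in\Psi\}$. Put
$$h=P_{00}=\sum_{i=0}^NP_{0i}^2\in[0,1],\qquad \mathbf a=(a(U_i))_{i=0}^N,\qquad b=P\mathbf a-\mathbf a.$$
Permuting the $U_i$ permutes the diagonal of $P$ and the entries of $b$. Also, $|b|$ is the distance from $\mathbf a$ to the range of $P$. Therefore
$$\mathbb Eh=\frac{\mathbb E\operatorname{tr}P}{N+1}\le\frac K{N+1},\qquad \mathbb Eb_0^2=\frac{\mathbb E|b|^2}{N+1}\le\inf_{g\in\Psi}\mathbb E(g-a)^2(U_0).\tag{3}$$

Let $u=\hat a(U_0)$, and add the point $(U_0,u)$ to the data. Since $\hat a$ fits this point exactly, it is still a least squares solution. Thus $u=hu+\sum_{i\ge1}P_{0i}Y_i$, which rearranges to
$$(1-h)\big(u-a(U_0)\big)=b_0+\sum_{i\ge1}P_{0i}\big(Y_i-a(U_i)\big).\tag{4}$$
Given all the $U_i$, the variables $Y_i-a(U_i)$ are independent and centred. So the conditional second moment of (4) is at most $b_0^2+\Sigma^2h$.

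The squared clipped error is at most $(u-a(U_0))^2$, and also at most $4L^2$. Average these two bounds with weights $(1-h)^2$ and $1-(1-h)^2\le2h$:
$$\big([u]_L-a(U_0)\big)^2\le(1-h)^2\big(u-a(U_0)\big)^2+8L^2h.$$
Take expectations and apply (3). ∎

### Part (a)

For fixed $x$, expand the function $z\mapsto q_j(\Phi(x,z))$ in the basis $(\phi_k)$. Its coefficients are given by (1). Substituting $(x,z)=(X_{j-1},Z_j)$ gives
$$q_j(X_j)-q_{j-1}(X_{j-1})=\sum_{k\ge1}a_{jk}(X_{j-1})\phi_k(Z_j).$$
Sum over $j$, using $q_J=f$ and $q_0(x_0)=\mathbb Ef(X_J)$.

### Part (b)

Let $a$ be smooth as in (A3), with $|a(X_{j-1})|\le L$. Let $g\in\Psi$ equal, on each cube, the degree-$p$ Taylor polynomial of $a$ at the centre.

Take a point $x+y$ in a cube with centre $x$, so that $|y|_\infty\le R/Q$. The function $\psi(t)=(a-g)(x+ty)$ vanishes at $0$ together with its first $p$ derivatives, and $|\psi^{(p)}(t)|\le C|y|_1^p|y|_r\,t$ on $[0,1]$. Integrating $p$ times gives $|\psi(1)|\le C|y|_1^p|y|_r/(p+1)!$. Outside $[-R,R]^d$ we have $g=0$. Hence, by (A4),
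$$\mathbb E(g-a)^2(X_{j-1})\le\Big(\frac{Cd^{\,p+1/r}}{(p+1)!}\Big)^2\Big(\frac RQ\Big)^s+L^2BR^{-\nu}.\tag{5}$$
Now apply Lemma 2 with $U=X_{j-1}$, $Y=f(X_J)\phi_k(Z_j)$ and $L=A\sqrt\Delta$.

### Part (c)

By (a), the variable (2) equals
$$\mathbb Ef(X_J)+\sum_{j,k}(a_{jk}-\tilde a_{jk})(X_{j-1})\phi_k(Z_j).$$
Condition on the training paths. The terms of this sum are centred and orthogonal, because $Z_j$ is independent of the past and the $\phi_k$ are orthonormal. The testing paths are independent, so
$$\mathbb E(\mathcal E-I)^2=(\mathbb Ef(X_J)-I)^2+\frac1{N_0}\sum_{j,k}\mathbb E(\tilde a_{jk}-a_{jk})^2(X_{j-1}).\tag{6}$$
The sum has $\kappa J$ terms. Insert (A0) and (b), and use $J\Delta=T$.

### Part (d)

We keep $\theta\in\{0,1\}$ general for use in Section 4. Put $v=\varepsilon^2\max(N,N_0)$ and $\beta=d/s+\theta d/\nu$. The constraint $F_\theta\lesssim\varepsilon^2$ implies the following, and is equivalent to it when $N=N_0$:
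$$J\gtrsim\varepsilon^{-1/2},\qquad R\gtrsim(J^\theta/v)^{1/\nu},\qquad Q\gtrsim R\,(J/v)^{1/s},\qquad v^2\gtrsim\varepsilon^2JQ^d.\tag{7}$$
The first three inequalities give $JQ^d\gtrsim\varepsilon^{-(1+\beta)/2}v^{-\gamma}$. Substitute this into the fourth inequality and into $\mathcal C=\varepsilon^{-2}vJQ^d$:
$$v\gtrsim\varepsilon^{(3-\beta)/(4+2\gamma)},\qquad \mathcal C\gtrsim\varepsilon^{-(5+\beta)/2}\,v^{1-\gamma}.\tag{8}$$
If $\gamma<1$, these combine to give
$$\mathcal C\gtrsim\varepsilon^{-(7+8\gamma+3\beta)/(4+2\gamma)}.\tag{9}$$
To attain (9), take $N=N_0$ and set $J,v,R,Q$, in that order, equal to their lower bounds in (7) and (8). All the inequalities then become equalities of order. The parameters $J,Q,N$ tend to infinity, so rounding them to integers is harmless. Taking $\theta=0$ and using $D=s\nu(4+2\gamma)$ gives the stated exponents.

If $\gamma\ge1$, then $\mathcal C\gtrsim\varepsilon^{-5/2}$ follows from (8) when $v\le1$, and from $\mathcal C\ge\varepsilon^{-2}J$ when $v>1$. This completes the proof of Theorem 1. ∎

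**Remarks.**

1. Part (a) includes the first order representation, Theorem 3.1 of [1]. If $f(X_J)\in L^2$, the same proof works with a countable basis, for almost every $x$ and with convergence in $L^2$. The Hermite basis then gives the Gaussian representation, Theorem 2.1 of [1].
2. The cost measure $\mathcal C$ is generous. Each point lies in at most one cube, so with unit-cost rounding and array access the work is $O(J(N+N_0+Q^d))$. For the parameters in (d), this has order $JN\asymp\varepsilon^{-(7+5\gamma+d/s)/(4+2\gamma)}$. It is $o(\varepsilon^{-2})$ as soon as $d/(p+1)+d/\nu<1$.

## 4. The recursive algorithm

Theorem 6.2 of [1] concerns a variant called RRCV. Set $\tilde q_J=f$. For $j=J-1,\dots,0$, let $\hat q_j\in\Psi$ be a least squares fit of $\tilde q_{j+1}(X_{j+1})$ against $X_j$, always on the same $N$ training paths, and put $\tilde q_j=[\hat q_j]_A$. Define $\tilde a_{jk}$ by (1) with $\tilde q_j$ in place of $q_j$, averaging over $Z$ only. Define $\mathcal E$ as before.

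Following [1], keep (A0) and (A4), and replace (A1)–(A3) by the following condition.

- **(R)** For $0\le j<J$, we have $\operatorname{Var}(q_{j+1}(X_{j+1})\mid X_j)\le\Sigma^2\Delta$ and $|q_j(X_j)|\le A$, and $q_j$ is smooth on the support of $X_j$ in the sense of (A3).

**Theorem 3.** *For RRCV, $\mathbb E(\mathcal E-I)^2\lesssim F_1+JQ^d\log(2N)/(NN_0)$. If $\gamma<1$, the choice*
$$J\asymp\varepsilon^{-1/2},\quad Q\asymp\varepsilon^{-5(\nu+s)/D},\quad R\asymp\varepsilon^{-5s/D},\quad N\asymp N_0\asymp\varepsilon^{-(5d\nu+5s(\nu+d))/D}\sqrt{|\log\varepsilon|}$$
*makes this bound $O(\varepsilon^2)$, at cost*
$$\mathcal C\asymp\varepsilon^{-(11d\nu+s(7\nu+11d))/D}\sqrt{|\log\varepsilon|}.$$
*The power of $\varepsilon$ is optimal for this bound.*

In [1] the numerator in the exponent of $R$ is printed as $5(p+1)$. The last term of $F_1$ requires $5s=10(p+1)$.

The argument in [1] bounds each regression as if its response were the exact $q_{j+1}(X_{j+1})$. For such responses, Lemma 2 applies directly. The algorithm, however, uses $\tilde q_{j+1}$, which carries earlier errors and depends on the same data. The proof below supplies this missing step, and is therefore longer than the passage it replaces.

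*Proof.* For $0\le j<J$, define on any path
$$\delta_j=(\tilde q_{j+1}-q_{j+1})(X_{j+1})-(\tilde q_j-q_j)(X_j).$$
On a testing path, condition on the training data and on $X_j$. Then $(\tilde a_{j+1,k}-a_{j+1,k})(X_j)$ is the coefficient of $\delta_j$ along $\phi_k(Z_{j+1})$, for $k\ge1$. By Bessel's inequality, the sum in (6) is at most $\sum_j\mathbb E\delta_j^2$. Let $\alpha$ be the right side of (5) with $L=A$. We will show that
$$\sum_j\mathbb E\delta_j^2\lesssim J\Big(\frac{K\log(2N)}N+\alpha\Big).\tag{10}$$
The error bound then follows from (6). The other claims follow from (7)–(9) with $\theta=1$, after multiplying $N$ and $N_0$ by $\sqrt{|\log\varepsilon|}$ to absorb the logarithm.

*Step 1: training paths.* For random vectors in $\mathbb R^N$, write $\|x\|^2=\mathbb E|x|^2/N$. Let $\mathbf q_j,e_j,\hat e_j$ be the vectors of values of $q_j$, $\tilde q_j-q_j$ and $\hat q_j-q_j$ at the time-$j$ training points. Let $P_j$ be the orthogonal projection onto the value vectors of $\Psi$ at these points. Then
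$$\hat e_j=P_je_{j+1}+w_j+b_j,\qquad w_j=P_j(\mathbf q_{j+1}-\mathbf q_j),\quad b_j=P_j\mathbf q_j-\mathbf q_j.$$
Given the time-$j$ points, the entries of $\mathbf q_{j+1}-\mathbf q_j$ are independent and centred. Since $\operatorname{tr}P_j\le K$, we get $\|w_j\|^2\le\tau^2:=\Sigma^2\Delta K/N$. Also $\|b_j\|^2\le\alpha$, and $b_j$ is orthogonal to the range of $P_j$.

Because $|q_j(X_j)|\le A$, corresponding entries of $e_j$ and $\hat e_j-e_j$ never have opposite signs. With $H=\max_j\|e_j\|$, it follows that
$$\|e_j\|^2+\|\hat e_j-e_j\|^2\le\|\hat e_j\|^2\le\|P_je_{j+1}\|^2+2\tau H+\tau^2+\alpha.$$
Put $\ell_j=\|\hat e_j-e_j\|^2+\|e_{j+1}-P_je_{j+1}\|^2$. By Pythagoras,
$$\|e_j\|^2+\ell_j\le\|e_{j+1}\|^2+2\tau H+\tau^2+\alpha.$$
Telescoping from $e_J=0$ shows that both $H^2$ and $\sum_j\ell_j$ are at most $S:=J(2\tau H+\tau^2+\alpha)$. Thus $2J\tau H\le2J^2\tau^2+S/2$, which gives $S\le6J^2\tau^2+2J\alpha$. Finally,
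$$e_{j+1}-e_j=(e_{j+1}-P_je_{j+1})+(\hat e_j-e_j)-(w_j+b_j).$$
Using $J\tau^2=\Sigma^2TK/N$, we obtain
$$\sum_j\|e_{j+1}-e_j\|^2\le3\sum_j(\ell_j+\tau^2+\alpha)\le6S\lesssim J(K/N+\alpha).\tag{11}$$

*Step 2: testing paths.* The entries of $e_{j+1}-e_j$ are the values of $\delta_j$ on the training paths. We transfer (11) to testing paths by the standard symmetrisation argument (compare [6, Chapter 11]).

Draw $2N$ independent paths in $N$ pairs. In each pair, a fair coin selects the training path, and the other is a testing path. Fix $j$ and condition on the $2N$ paths.

Round the values of $\tilde q_j$ and $\tilde q_{j+1}$ down to multiples of $A/N$, leaving $\tilde q_J=f$ unchanged. We have $|\delta_j|\le4A$ before and after rounding, and $\delta_j^2$ changes by at most $8A^2/N$.

For $g\in\Psi$, the rounded values of $[g]_A$ at $2N$ fixed points $x$ are determined by which of the $4N^2$ inequalities $g(x)\ge tA/N$ hold, for integers $-N<t\le N$. A system of $n$ affine inequalities in $K$ variables has at most $(n+1)^K$ truth patterns. Indeed, a new inequality splits an existing convex region only if its boundary meets that region. So the maximal number of patterns satisfies $\pi(n,K)\le\pi(n-1,K)+\pi(n-1,K-1)$, with $\pi(0,K)=\pi(n,0)=1$, and induction applies.

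Consequently, whatever the coins show, the values $(y_i,y_i')_{i\le N}$ of $\delta_j^2/(16A^2)$ on the pairs, after rounding, lie in a fixed set $\mathcal Y\subset[0,1]^{2N}$ with $|\mathcal Y|\le(4N^2+1)^{2K}$. For fixed $y\in\mathcal Y$, the testing sum minus three times the training sum is
$$G_y=\sum_i\big(2\rho_i(y_i-y_i')-(y_i+y_i')\big),$$
where the $\rho_i$ are independent fair signs. Since $\cosh t\le e^{t^2/2}$ and $(y_i-y_i')^2\le y_i+y_i'$,
$$\mathbb E\,e^{G_y/2}=\prod_i\cosh(y_i-y_i')\,e^{-(y_i+y_i')/2}\le1.$$
Jensen's inequality gives $\mathbb E\max_yG_y\le2\log|\mathcal Y|$. Undoing the scaling, rounding and conditioning yields
$$\mathbb E\delta_j^2\le3\|e_{j+1}-e_j\|^2+\frac{64A^2K\log(4N^2+1)+32A^2}{N}.$$
Sum over $j$ and use (11) to obtain (10). ∎
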